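# The regularity of vanishing ideals over graphs: formulas and a complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Castelnuovo–Mumford regularity of the vanishing ideal over a graph for all bipartite graphs over all finite fields, and for all graphs over fields of characteristic two. Over $\mathbb F_3$, the case of Eulerian ideals, we compute the maximum size of a parity join. All these formulas can be evaluated in polynomial time. Over every remaining finite field we prove that the problem is $\Pi_2^p$-complete.

## 1. Introduction

Let $G=(V,E)$ be a graph with at least one edge, and let $q\ge3$ be a prime power. Rentería, Simis and Villarreal [RSV] introduced the set
$$\mathbb X=\{(y_uy_v)_{uv\in E}: y\in(\mathbb F_q^*)^V\}\subset\mathbb P^{|E|-1}$$
and its vanishing ideal $I(\mathbb X)$. Write
$$r_q(G)=\operatorname{reg}\ \mathbb F_q[t_e:e\in E]/I(\mathbb X).$$
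This is the least degree in which the Hilbert function reaches $|\mathbb X|$, so it is the order at which the associated evaluation codes become trivial. The number $|\mathbb X|$ is known for all graphs [NVV1]. No general formula for $r_q(G)$ has been available; see [NV, MNVV, N1].

### Previous results

For arbitrary $q$, the regularity was known for special families:

- trees and cycles (see [NVV1]);
- complete bipartite, complete and complete multipartite graphs [GR, GRS, NV];
- parallel compositions of paths [MNVV];
- bipartite graphs with a weak nested ear decomposition [N1].

More was known for $q=3$, where $r_3(G)+1$ is the regularity of the Eulerian ideal. A *join* is an edge set containing at most half the edges of every cycle. Let $\mu(G)$ be the largest size of a join. Frank [F] proved a min–max theorem and gave a polynomial algorithm for $\mu$.

Neves, Vaz Pinto and Villarreal [NVV2] proved that $r_3(G)+1=\mu(G)$ for bipartite graphs. Neves [N2] proved that in general $r_3(G)+1$ is the largest size of a *parity join*, an edge set containing at most half the edges of every Eulerian subgraph of even size. Parity joins are the joins of a binary matroid. Frank's theorem does not extend to binary matroids, where finding a largest join is NP-hard [BBN].

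### New results

We allow loops, which count as odd cycles, and we merge parallel edges. Isolated vertices do not affect $r_q$. A *quotient* of $G$ is obtained by identifying vertices; an edge whose ends are identified becomes a loop. A connected graph is *free* if it is a tree or has exactly one cycle, of odd length.

For connected $G$, let $\rho(G)$ be the largest of the following numbers:

- $|E(K)|$, where $K$ is a free quotient of $G$;
- $|V(K)|-\frac12(c(K)-1)$, where $K$ is a non-bipartite quotient of $G$ and $c(K)$ is the number of vertices left after repeatedly deleting leaves.

For disconnected $G$, sum over the components.

**Theorem A.** *The number $\rho(G)$ is computable in polynomial time, and the following hold.*

1. *If $G$ is bipartite, then $r_q(G)=(q-2)(\mu(G)-1)$ for every $q$.*
2. *If $q$ is even, then $r_q(G)=(q-2)(\rho(G)-1)$ for every $G$.*
3. *If $G$ is connected and non-bipartite, then*
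$$r_3(G)+1=\max\{\rho(G),\ \mu(G)+1\}.$$
*If $G$ has at least two non-bipartite components, then $r_3(G)=\mu(G)$. Adding a bipartite component $B$ increases $r_3$ by $\mu(B)$.*
4. *If $G$ is connected, then for every $q$,*
$$(q-2)(\rho(G)-1)\le r_q(G)\le(q-1)(\rho(G)-1).$$

**Theorem B.** *Fix an odd prime power $q\ge5$. Given a connected simple graph $G$ and an integer $d$, it is $\Pi_2^p$-complete to decide whether $r_q(G)\le d$.*

These theorems settle the complexity of the regularity over each finite field. For fixed odd $q\ge5$, unless the polynomial hierarchy collapses, $r_q$ is neither a maximum nor a minimum of an efficiently computable quantity over efficiently recognizable structures of polynomial size. We do not determine the exact value for a general non-bipartite graph when $q$ is odd and large compared with the graph.

As a by-product, the edge polytope of a connected graph has covering radius $\rho(G)-1$ (Corollary 16).

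### Facts from matching theory

Independent sets contain no looped vertices. We write $G/Z$ for the contraction of a subgraph or a vertex set $Z$. For a path, a cycle or a handle (defined in Section 4), $|P|$ denotes its number of edges.

A bipartite graph is *elementary* if it is connected, has an edge, and each edge lies in a perfect matching. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching. An *ear* on a vertex set $R$ is a path of odd length meeting $R$ exactly in its ends, or an odd cycle meeting $R$ in one vertex. Thus all our ears are odd.

We use the following standard facts [LP].

- **(F1)** (Hetyei) Let $H$ be bipartite, with at least one edge and colour classes $L,L'$ of equal size. Then $H$ is elementary if and only if $|N(S)|>|S|$ whenever $\emptyset\ne S\subsetneq L$. Equivalently, $H$ can be built from an edge by adding ears joining opposite classes. In this case each $H-v$ is connected and each $H/e$ is factor-critical.
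- **(F2)** (Lovász) A graph is factor-critical if and only if it can be built from a vertex by adding ears. If such a graph has an edge, then each vertex lies on an odd cycle whose deletion leaves a graph with a perfect matching. If a subgraph $F$ and $G/F$ are factor-critical, then so is $G$.
- **(F3)** (Gallai–Edmonds) A graph without a perfect matching has a vertex set $Y$ whose deletion leaves more than $|Y|$ factor-critical components.
- **(F4)** (Tutte) If $|N(A)|\ge|A|$ for all independent sets $A$, then the vertices can be covered by disjoint edges and odd cycles. This follows from Hall's theorem for the bipartite double cover, also in the presence of loops.

## 2. Regularity as a diameter

Fix an integer $m\ge2$; in the application, $m=q-1$. For $x\in\mathbb Z^E$ put
$$|x|=\sum_e x_e,\qquad \partial x=\sum_{uv\in E}x_{uv}(\mathbf e_u+\mathbf e_v),\qquad [x]=(\partial x,|x|)\in\mathbb Z_m^V\times\mathbb Z_m .$$
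The classes $[x]$ form a group $\Gamma(G)$. We call the last coordinate the *degree*.

Suppose $G$ is connected. The image of $\partial$ consists of the integer vectors $b$ with $b(L)=b(L')$ if $G$ is bipartite with classes $L,L'$. Otherwise it consists of those with $b(V)$ even. Hence, respectively,
$$\Gamma(G)=\{(b,d):b(L)=b(L')=d\}\quad\text{or}\quad\Gamma(G)=\{(b,d):b(V)=2d\}.\tag{1}$$

Define
$$\ell(\gamma)=\min\{|x|:x\ge0,\ [x]=\gamma\},\qquad D(G)=D_m(G)=\max_{\gamma\in\Gamma(G)}\ell(\gamma).$$
Call an integer $d$ *full* if every element of degree $d \bmod m$ equals $[x]$ for some $x\ge0$ with $|x|=d$.

**Lemma 1.** *An integer $d$ is full if and only if $d\ge D(G)-m+1$. Moreover, $r_q(G)=D_{q-1}(G)-(q-2)$.*

*Proof.* Adding $m$ to a coordinate of $x$ preserves its class. So $d$ is full exactly when $\ell(\gamma)\le d$ for all $\gamma$ of degree $d$. For these elements $\ell(\gamma)\equiv d\pmod m$. Thus every $d>D-m$ is full, while $D-m$ is not. Adding an edge shows that if $d$ is full, then so is $d+1$. This proves the first claim.

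The degree $d$ part of the coordinate ring is the span of the functions $y^{\partial x}$ on $(\mathbb F_q^*)^V$, where $x\ge0$ and $|x|=d$. Distinct characters are linearly independent, so its dimension is the number of classes of such $x$. This reaches its final value $|\Gamma(G)|/m$ exactly when $d$ is full. ∎

The next lemma collects elementary bounds. For (i) and (ii), compare [MNVV].

**Lemma 2.**

(i) *$D(K)\le D(G)$ for every quotient $K$ of $G$.*

(ii) *Attaching a leaf increases $D$ by $m-1$.*

(iii) *$D(G_1\sqcup G_2)=D(G_1)+D(G_2)$ if $m$ is odd or $G_1$ is bipartite.*

(iv) *$D(G)\ge(m-1)\rho(G)$ if $G$ is connected.*

*Proof.* In (i) there is a surjection $\Gamma(G)\to\Gamma(K)$ taking edges to edges. In (ii) the new edge generates a direct summand $\mathbb Z_m$. In (iii), an element of $\Gamma(G_1)\cap\Gamma(G_2)$ has the form $(0,d)$, and either hypothesis forces $d=0$.

For (iv), formula (1) shows that an odd cycle of length $c$ has a group of order $m^c$. Its edges therefore form a basis, and $D=(m-1)c$.

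Next consider any connected non-bipartite graph on $c$ vertices, and put $d=D-m+1$. By (1), some element of degree $d$ has $c-1$ vertex coordinates equal to $-1$. Since $d$ is full, $2d\ge(c-1)(m-1)$, that is, $D\ge(m-1)(c+1)/2$. Now apply (i) and (ii). ∎

Our upper bounds come from averaging.

**Lemma 3.** *Let $Z$ be a subgraph and $S$ a set of $s$ edges outside $Z$. Suppose $f\in\{\pm1,\pm2\}^S$ satisfies $[f]\in\Gamma(Z)$. Put $\delta=D(Z\cup S)-D(Z)$.*

(i) *If the entries of $f$ are units modulo $m$, then $\delta\le s(m-1)/2$. If $|f|$ is also a unit, then $\delta\le(s-1)(m-1)/2$.*

(ii) *If $|f|=j\in\{1,2\}$ and at least $j$ entries are $\pm1$, then $\delta\le(s-1)m/2$.*

*Proof.* Let $x$ be supported on $Z\cup S$. For $t\in\mathbb Z_m$, let $x^t\in\{0,\dots,m-1\}^S$ be the reduction of $x|_S+tf$. Then $[x]-[x^t]\in\Gamma(Z)$, so
$$\ell([x])\le D(Z)+\min_t|x^t|.$$

In (i), each coordinate of $x^t$ takes every value once, so the mean of $|x^t|$ is $s(m-1)/2$. If $|f|$ is a unit, the $m$ integers $|x^t|$ are distinct. Their minimum is then at least $(m-1)/2$ below their mean.

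In (ii), we may assume by (i) that $m$ is even. Each coordinate has mean at most $m/2$, so $|x^t|$ has mean at most $(sm-j)/2$. The numbers $|x^t|$ are congruent modulo $j$, and each value occurs at most $j$ times. Their minimum is therefore at least $(m-j)/2$ below their mean. ∎

**Lemma 4.** *An elementary bipartite graph $H$ on $2k$ vertices has $D(H)\le(m-1)k$.*

*Proof.* An edge has $D=m-1$. Add ears as in (F1), with $f=(1,-1,\dots,1)$ along each ear. Then $|f|=1$, and $[f]$ lies in the preceding group by (1). By Lemma 3(i), each new vertex costs at most $(m-1)/2$. ∎

**Lemma 5.** *Let $H\subset G$ be connected and bipartite. Obtain $G'$ from $G-E(H)$ by making some identifications within each colour class of $H$. Then $D(G)\le D(H)+D(G')$.*

*Proof.* Given $x$, let $x'$ be its restriction to $E\setminus E(H)$. Choose $y\ge0$ on these edges with $|y|\le D(G')$ and with the same class as $x'$ in $G'$. In $G$ we have $[x'-y]=(b,0)$, where $b$ is supported on $H$ and sums to zero on each colour class. By (1), $[x]-[y]\in\Gamma(H)$. ∎

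## 3. Crowns and rings

A *crown* is a nonempty independent set $A$ with $|N(A)|\le|A|$. Crown-free graphs are also called 2-bicritical.

**Lemma 6 (crown reduction).** *Let $A$ be a minimal crown in a connected graph $G$ with an edge. Then the edges between $A$ and $N(A)$ form an elementary bipartite graph. Let $G'$ be obtained by deleting $A$ and identifying $N(A)$ to one vertex. Then*
$$D(G)=D(G')+(m-1)|A|,\qquad \rho(G)\ge\rho(G')+|A|,$$
*and $G'$ is bipartite if and only if $G$ is.*

*Proof.* Minimality gives $|N(A)|=|A|$ and the condition in (F1). Lemmas 4 and 5 give the upper bound for $D(G)$. The graph $G'$ with $|A|$ leaves attached is a quotient of $G$, which gives both lower bounds. It also shows that $G$ is bipartite if $G'$ is. Conversely, if $G$ is bipartite, then $N(A)$ lies in one colour class, because elementary graphs are connected. ∎

A *$T$-join* is an edge set whose set of odd-degree vertices is $T$. The joins are exactly the minimum $T$-joins, as $T$ varies (Guan's lemma; see [F]). Hence $D_2(G)=\mu(G)$ for bipartite $G$.

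**Proposition 7.** *A connected bipartite graph $G$ has a quotient that is a tree with $\mu(G)$ edges. Moreover, $\rho(G)=\mu(G)$ and $D_m(G)=(m-1)\mu(G)$ for all $m$.*

*Proof.* A largest colour class is a crown, so crown reductions end at a single vertex. By induction they give a tree quotient $K$, independent of $m$, with $D_m(G)=(m-1)|E(K)|$. Take $m=2$ to get $|E(K)|=\mu(G)$, and use Lemma 2(iv) to get $|E(K)|=\rho(G)$. ∎

Together with Lemmas 1 and 2(iii), this proves **Theorem A(1)**.

A *ring* is a connected crown-free graph whose $n$ vertices are covered by three independent sets of size $(n-1)/2$. Odd cycles of length at least three are examples.

**Proposition 8.** *A ring $G$ satisfies $D_m(G)=(m-1)\rho(G)$ for all $m$. Given the three independent sets, $\rho(G)$ is computable in polynomial time.*

*Proof.* Let the sets be $I_1,I_2,I_3$. No vertex lies in all three, since it would be isolated. Let $X_i$ consist of the vertices lying only in $I_i$, and $A_i$ of those lying in the other two sets. Then $N(A_i)\subset X_i$, and every edge not meeting some $A_i$ joins two different sets $X_i,X_j$. The three equations $2|I_i|=n-1$ give $|X_i|=|A_i|+1$.

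Let $E_{12}$ be the set of edges between $X_1$ and $X_2$. The graph $G-E_{12}$ is bipartite, with $I_3$ as one class. As $G$ is crown-free, $E_{12}\neq\emptyset$, and each component of $G-E_{12}$ has more vertices outside $I_3$ than inside. The total excess is one, so $G-E_{12}$ is connected.

For $i=1,2$, add to $G[A_i\cup X_i]$ a vertex $z_i$ adjacent to the ends of $E_{12}$ in $X_i$. Then $A_i\cup\{z_i\}$ is a crown. A minimal crown inside it must contain $z_i$. Write it as $A_i'\cup\{z_i\}$, with neighbourhood $X_i'$. As in Lemma 6, these sets span an elementary graph $H_i$. Put
$$H=(H_1-z_1)\cup(H_2-z_2)\cup E_{12}.$$

The graph $H$ is connected and bipartite. For $uv\in E_{12}$, perfect matchings of $H_1$ and $H_2$ containing $z_1u$ and $z_2v$ combine into a perfect matching of $H$ containing $uv$. Every edge of $H$ occurs in such a combination. So $H$ is elementary, with $2k$ vertices, where $k=|A_1'|+|A_2'|+1$.

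From $G-E_{12}$, delete $A_1'\cup A_2'$ and identify each $X_i'$ to a vertex $x_i$. The result $G'$ is connected and bipartite, with $x_1,x_2$ in the same class. Lemmas 4 and 5 and Proposition 7 give
$$D(G)\le(m-1)(k+\mu(G')).$$

Take a tree quotient of $G'$ with $\mu(G')$ edges. Add an edge, possibly a loop, between the images of $x_1$ and $x_2$. Restore the vertices of $A_1'\cup A_2'$ as leaves. This is a free quotient of $G$ with $k+\mu(G')$ edges. By Lemma 2(iv), $\rho(G)=k+\mu(G')$ and the upper bound is attained. Minimal crowns can be found in polynomial time, as explained after Theorem 15. ∎

## 4. The structure of crown-free graphs

### Handles and alternating walks

A *lollipop* on a vertex set $R$ consists of an odd cycle disjoint from $R$ and a path, the *stem*, from $R$ to the cycle. The stem meets $R$ and the cycle only in its ends. A *handle* on $R$ is an ear or a lollipop. Its two *ends* are its vertices in $R$, and they may coincide. Its other vertices are *inner*.

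A handle $Q$ has $|Q|-1$ inner vertices. Traverse it from one end $r$ to the other end $r'$, using any stem twice, and give the edges alternating signs starting with $+1$. Both traversals of a stem edge receive the same sign. Summing gives a vector $f_Q$ with
$$|f_Q|=1,\qquad \partial f_Q=\mathbf e_r+\mathbf e_{r'}.$$
Its entries are $\pm2$ on the stem and $\pm1$ elsewhere.

Let $M$ be a matching of $G-R$, and write $\bar v$ for the partner of $v$. An *$M$-handle* is a handle whose inner vertices are perfectly matched by its own edges in $M$. An *$M$-walk* starts in $R$ and has its second, fourth, … edges in $M$.

For $U\subset R$, let $W(U)$ be the set of last vertices of $M$-walks of even length starting in $U$. Then $U\subset W(U)$, and we have:

- **(W1)** If $v$ is covered by $M$ and has a neighbour in $W(U)$, then $\bar v\in W(U)$.
- **(W2)** If $W(U)$ is not independent, there is an $M$-walk of odd length from $U$ to $U$.

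**Lemma 9.** *An odd $M$-walk from $r\in R$ to $r'\in R$ contains an $M$-handle that is either an ear with ends $r,r'$ or a lollipop with end $r$. If the walk has length greater than one, the handle has inner vertices.*

*Proof.* Cut out closed subwalks of even length based at inner vertices. If the remaining walk $v_0v_1\dots$ repeats no inner vertex, it is an ear.

Otherwise let $v_i=v_j$, with $i<j$, be the first repetition. Then $j-i$ is odd. If $i$ were odd, both $v_iv_{i+1}$ and $v_{j-1}v_j$ would lie in $M$, giving the earlier repetition $v_{i+1}=v_{j-1}$. So $i$ is even, and $v_0\dots v_j$ is an $M$-lollipop. ∎

**Lemma 10.** *If $G$ is factor-critical and $M$ is a perfect matching of $G-R$, then $W(R)=V$ and $G/R$ is factor-critical.*

*Proof.* For $v\notin R$, compare $M$ with a perfect matching of $G-v$. The alternating path starting at $v$ must reach $R$; stop it there. Reversed, it is an even $M$-walk. Switching $M$ along it gives a perfect matching of $G/R-v$. ∎

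In Lemmas 11–14, $G$ is connected and crown-free, with $n$ vertices. Call $R\subset V$ *nice* if the vertices of $G-R$ can be covered by disjoint edges and odd cycles of $G-R$. The next lemma is a form of the ear–pendant construction of Bourjolly and Pulleyblank [BP].

**Lemma 11.** *If $R$ is nice and $\emptyset\neq R\ne V$, there is a handle $Q$ on $R$, with inner vertices, such that $R\cup V(Q)$ is nice.*

*Proof.* Fix a cover of $G-R$, and let $M$ consist of its single edges.

Suppose an odd $M$-walk from $R$ ends on a cycle of the cover. Apply Lemma 9 with all the cycles added to $R$. We obtain an $M$-lollipop on $R$, or a path that forms a lollipop with that cycle. Either suffices. Lemma 9 also suffices if an odd $M$-walk of length greater than one returns to $R$.

Otherwise $A=W(R)\setminus R$ is independent, and all its neighbours are covered by $M$. It is nonempty because $G$ is connected. By (W1) it is a crown, a contradiction. ∎

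### Seeds

A *seed* is a loop or a subgraph of one of the following types. In both, $H$ is elementary bipartite, with classes $L,L'$.

- **Type I:** $H\cup P\cup Q$. Here $P$ is a path of even length from $L$ to $L'$ meeting $H$ only in its ends. The handle $Q$ on $V(H\cup P)$ has both ends in $L$, or its ends coincide at an inner vertex of $P$.
- **Type II:** $H\cup Q\cup Q'$. Here $Q,Q'$ are vertex-disjoint handles on $V(H)$, with ends in $L$ and $L'$ respectively.

A seed is *nice* if its vertex set is nice.

**Lemma 12.** *If $G$ has a nice seed, then $\rho(G)=(n+1)/2$. Moreover, $D_m(G)=(m-1)\rho(G)$ for odd $m$, and $D_m(G)\le m\rho(G)-1$ for all $m$.*

*Proof.* For a seed other than a loop, define $f$ on its edges outside $H$ as follows.

- In type II, take $f=f_Q+f_{Q'}$.
- In type I with both ends of $Q$ in $L$, add to $f_Q$ alternating signs along $P$, starting with $-1$ at its end in $L$.
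- In type I with $Q$ attached at an inner vertex $x$ of $P$, add to $f_Q$ alternating signs along both halves of $P$, each starting with $-1$ at $x$. Then $|f|=\pm1$; negate $f$ if necessary.

In each case $\partial f$ is supported on $H$ and sums to $|f|$ on each colour class. Thus $[f]\in\Gamma(H)$. Also $|f|\in\{1,2\}$, and at least $|f|$ entries are $\pm1$.

The seed has two more edges outside $H$ than vertices outside $H$. By Lemmas 3 and 4, a seed on $p$ vertices therefore satisfies
$$D_m\le\frac{(m-1)(p+1)}2\quad(m\text{ odd}),\qquad D_m\le \frac{m(p+1)}2-1\quad(\text{all }m).\tag{2}$$
A loop satisfies these bounds too.

Now add handles by Lemma 11. The current subgraph is always connected and non-bipartite, so its group contains $[f_Q]$ by (1). Lemma 3 shows that (2) is preserved. We end with a spanning subgraph having the same group as $G$, so (2) holds for $G$.

Finally, $\rho(G)\ge(n+1)/2$ by definition, and Lemma 2(iv) finishes the proof. ∎

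The main structural step concerns factor-critical graphs.

**Lemma 13.** *Suppose $G$ is loopless and factor-critical. Then $G$ is a ring, or it has a type I seed in which $Q$ is an $M'$-handle for a perfect matching $M'$ of $G-V(H\cup P)$.*

*Proof.* Assume there is no such seed. Choose an odd cycle $C$ and a perfect matching $M$ of $G-V(C)$. For $e\in E(C)$, let $U_e$ be the unique set of $(|C|-1)/2$ pairwise nonconsecutive vertices of $C$ avoiding both ends of $e$. Call $e$ *good* if $W(U_e)$ is independent.

*Claim. For every edge $e_0$ of $C$ there are good edges $e_1,e_2$ such that deleting $e_0,e_1,e_2$ cuts $C$ into three paths of even length.*

Consider elementary bipartite subgraphs $H$ with these properties:

- $H$ contains a subpath $\Pi$ of $C$, of odd length, in which $e_0$ is an odd-numbered edge;
- $V(H)\cap V(C)=V(\Pi)$;
- $M\cap E(H)$ perfectly matches $V(H)\setminus V(C)$.

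The edge $e_0$ is one such subgraph. Choose $H$ with as many vertices as possible, and put $M'=M\setminus E(H)$. The rest of $C$ is a path $P=p_0p_1\dots p_{2j}$ with $j\ge1$. Name the classes of $H$ so that $p_0\in L'$ and $p_{2j}\in L$.

We show that $e=p_0p_1$ is good. By symmetry, so is the last edge of $P$, and the claim follows. Note that
$$U_e\subset L\cup\{p_2,p_4,\dots,p_{2j-2}\}=:U.$$

If $e$ is not good, there is an odd $M$-walk from $U_e$ to $U_e$. Suppose it traverses edges of $M\cap E(H)$ a total of $h$ times. Removing those steps leaves $h+1$ odd $M'$-walks. Exactly $h$ of their ends lie in $L'$, and the rest lie in $U$. So one of these walks has both ends in $U$. Lemma 9 gives an $M'$-handle $Q$ on $V(H\cup P)$ with ends in $U$.

Since $H\cup P\cup Q$ is not a seed, the ends of $Q$ are distinct and not both in $L$. Thus $Q$ is a path from some $p_{2a}$, with $0<a<j$, to a vertex of $L$ or to some $p_{2b}$ with $a<b<j$.

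Follow $p_0\dots p_{2a}$, then $Q$, and in the second case also $p_{2b}\dots p_{2j}$. This is an ear on $H$ from $L'$ to $L$. Adding it preserves the three properties and contradicts maximality. The claim is proved.

Apply the claim once to find a good edge, and again with that edge as $e_0$. We obtain three good edges that cut $C$ into even paths. The sets $U_{e_i}$ then cover $V(C)$. By Lemma 10, the independent sets $W_i=W(U_{e_i})$ cover $V$. With indices modulo three, put
$$I_i=W_i\cup\{v\in W_{i+1}\setminus V(C):\bar v\notin W_i\}.$$

This set is independent by (W1). An edge of $M$ missing $W_i$ cannot have both ends in $W_{i+2}$, so it meets $W_{i+1}$. Hence $I_i$ meets every edge of $M$, and $|I_i|=(n-1)/2$. So $G$ is a ring. ∎

**Lemma 14.** *Suppose $G$ is loopless, $M$ is a perfect matching, and $e\in M$. There is a nice seed in which $H$ contains $e$, the set $V(H)$ is a union of edges of $M$, and one of the following holds.*

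(a) *The seed has type II, and $Q,Q'$ are $M$-handles.*

(b) *The seed has type I, and $Q$ is a lollipop at an inner vertex $x$ of $P$, with first edge $x\bar x$. The set $R=V(H\cup P)\cup\{\bar x\}$ is a union of edges of $M$, and $Q-x$ is an $M$-handle on $R$.*

*Proof.* Choose an elementary bipartite $H$ containing $e$, with $V(H)$ a union of edges of $M$ and as large as possible. Use the part of $M$ outside $H$ to define walks.

If $W(L)$ were independent, it would be a crown by (W1) and $|L|=|L'|$. So there is an $M$-handle $Q$ with ends in $L$. Similarly there is one, $Q'$, with ends in $L'$. If they are disjoint, (a) holds.

Otherwise traverse $Q'$ until it first meets $Q$, at $x$. The last edge used is not in $M$, so we have followed an alternating path $P'$ of odd length. If $Q$ contained an even alternating path from $L$ to $x$, its union with $P'$ would be an ear enlarging $H$.

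Such a path exists unless $Q$ is a lollipop and $x$ lies on its stem at odd distance from $L$. In that case, join $P'$ to the initial part of the stem to form $P$. The rest of the lollipop gives (b). ∎

**Theorem 15.** *Every connected crown-free graph is a ring or has a nice seed.*

*Proof.* If $G$ has a loop at $v$, then $\{v\}$ is nice by (F4). So assume $G$ is loopless. By Lemmas 13 and 14, we may assume it is not factor-critical and has no perfect matching.

The cover given by (F4) then contains an odd cycle. Extend its vertex set to a maximal nice set $R$ such that $G[R]$ is factor-critical. We have $R\ne V$. The handle $Q$ from Lemma 11 is not an ear, by maximality, so it is a lollipop at some $x\in R$.

By (F2), choose an odd cycle $C$ through $x$ in $G[R]$ such that $G[R]-V(C)$ has a perfect matching. Then $C\cup Q$ is a nice seed of type I, with $H$ an edge of $C$ at $x$. ∎

### Proof of Theorem A(2), (4) and the algorithm

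Let $G$ be connected. Apply crown reductions until the remaining graph $G_0$ is crown-free or is a single vertex without edges. Let $a$ be the total size of the crowns used. Then
$$D_m(G)=D_m(G_0)+(m-1)a,\qquad \rho(G)\ge\rho(G_0)+a.$$

For odd $m$, Proposition 8, Lemma 12 and Theorem 15 give $D_m(G_0)=(m-1)\rho(G_0)$. Lemma 2(iv) then forces
$$\rho(G)=\rho(G_0)+a,\qquad D_m(G)=(m-1)\rho(G)\quad(m\text{ odd}).\tag{3}$$
The same results give $D_m(G)\le m\rho(G)-1$ for every $m$, provided $G$ has an edge. Lemmas 1 and 2 now give parts (2) and (4).

It remains to compute $\rho$. In a graph without isolated vertices, an independent set is a crown exactly when it violates Hall's condition after one of its neighbours is deleted. Bipartite matching in the double covers of the graphs $G-v$ therefore finds a crown $A$ if one exists. Testing the sets $A\setminus\{u\}$ in the same way reduces it to a minimal crown. So $G_0$ and $a$ are computable in polynomial time.

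If $G_0$ has no edge, then $\rho(G_0)=0$. If it is loopless and factor-critical with an edge, choose $C,M$ as in Lemma 13 and find the good edges by reachability. If three of them cut $C$ into even paths, construct the sets $I_i$ and apply Proposition 8. In all other cases the proofs above provide a nice seed, and $\rho(G_0)=(|V(G_0)|+1)/2$. ∎

**Corollary 16.** *Let $G$ be connected and simple, with an edge. Let $\mathcal P=\operatorname{conv}\{\mathbf e_u+\mathbf e_v:uv\in E\}$, and let $\Lambda$ be the lattice generated by differences of its vertices. The covering radius of $\mathcal P$ with respect to $\Lambda$ is $\rho(G)-1$.*

*Proof.* Translate one vertex to the origin. The covering radius is the least $t\geq0$ with $t\mathcal P+\Lambda=\mathbb R\Lambda$. By (1), $d$ is full exactly when sums of $d$ vertices cover $\Lambda/m\Lambda$. By (3), the closed set $(\rho-1)\mathcal P+\Lambda$ contains $\frac1m\Lambda$ for all odd $m$, so it is the whole space.

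Conversely, suppose $t\mathcal P+\Lambda=\mathbb R\Lambda$. Only finitely many $z\in\Lambda$ are combinations of the vertices with coefficients in $[0,1)$. Choose $w\in\Lambda$ and $c$ such that each $z+w$ is a sum of at most $c$ vertices.

For $b\in\Lambda$, represent $b-w$ modulo $m\Lambda$ by a point of $tm\mathcal P$, and round its coefficients down. This shows that $b$ is congruent to a sum of at most $tm+c$ vertices. Hence $(m-1)(\rho-1)\le tm+c$ for all odd $m$, and $t\ge\rho-1$. ∎

## 5. Parity joins

Here $m=2$. In a non-bipartite graph, every $T$ that admits a $T$-join admits both an even and an odd one. Let $\tau_0(T),\tau_1(T)$ be their minimum sizes, and put
$$\pi(G)=D_2(G)=\max_{T,i}\tau_i(T),\qquad \sigma(G)=\max_T\bigl(\tau_0(T)+\tau_1(T)\bigr).$$
Since $\tau_0(T)\ne\tau_1(T)$, we have $\pi(G)\ge\mu(G)+1$.

A $T$-join in $G/Z$ can be completed inside $Z$. If $Z$ is non-bipartite, it can be completed with either parity. Thus
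$$\mu(G)\le\mu(Z)+\mu(G/Z),\quad \pi(G)\le\pi(Z)+\mu(G/Z),\quad\sigma(G)\le\sigma(Z)+2\mu(G/Z),\tag{4}$$
where the last two inequalities require $Z$ to be non-bipartite.

An odd cycle $C$ has $\mu(C)=(|C|-1)/2$ and $\sigma(C)=|C|$. Contracting successive ears shows that a factor-critical graph $F$ on $p$ vertices satisfies
$$\mu(F)=(p-1)/2,\qquad \sigma(F)\le p\ \text{ if $F$ has an edge}.\tag{5}$$
For the lower bound on $\mu$, take $|T|=p-1$.

For disjoint non-bipartite graphs there are two ways to obtain a given total parity. Averaging them gives
$$\pi(G_1\sqcup G_2)\le\tfrac12\bigl(\sigma(G_1)+\sigma(G_2)\bigr).\tag{6}$$

The next notion and lemma are due to Frank [F]. A *strong end* consists of a set $X$ of $k\ge1$ vertices and factor-critical components $F_1,\dots,F_k$ of $G-X$, such that the bipartite graph $B$ between $X$ and the contracted $F_i$ is elementary. Put $n_i=|V(F_i)|$. Let $G'$ be obtained by deleting the $F_i$ and identifying $X$ to a vertex $x$; edges inside $X$ become a loop. Crown reduction is the case in which no $F_i$ has an edge.

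**Lemma 17.** *A connected graph that is not factor-critical has a strong end. For any strong end,*
$$\mu(G)=\mu(G')+\sum_{i=1}^k\frac{n_i+1}2.\tag{7}$$

*Proof.* Apply (F3) to a graph $G-v$ without a perfect matching. The resulting family of factor-critical components has at most as many neighbours in $G$ as members. A minimal nonempty subfamily with this property gives a strong end, by (F1).

The upper bound in (7) follows from (4), (5) and $\mu(B)\le k$. For the lower bound, identify $X$, which cannot increase $\mu$. The result consists of $G'$ and $k$ connected graphs of even orders $n_i+1$, glued at $x$. The number $\mu$ is additive under this gluing. In each of those $k$ graphs, take $T$ to be the whole vertex set. ∎

In particular, contracting $F_i$ lowers $\mu$ by exactly $(n_i-1)/2$.

**Lemma 18.** *A connected non-bipartite graph satisfies $\sigma(G)\le2\mu(G)+1$.*

*Proof.* For factor-critical graphs, use (5). Otherwise take a strong end. If some $F_i$ has an edge, apply (4) with $Z=F_i$.

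If no $F_i$ has an edge, we have a crown $A$, and $G'$ is non-bipartite. Given $T$, take joins of both parities for its image in $G'$. Each extends to a $T$-join by at most $k$ edges of $B$. The number of added edges is congruent to $|T\cap A|$ modulo two, so the parities remain different. Hence $\sigma(G)\le\sigma(G')+2k$, and induction applies. ∎

**Proposition 19.** *A connected crown-free graph that is not a ring satisfies $\pi(G)=\mu(G)+1$.*

*Proof.* Only the upper bound is needed. If $G$ has a loop, use it as $Z$ in (4). So assume $G$ is loopless, with $n$ vertices.

For a handle $Q$, let $Q^\circ$ be its cycle if it is a lollipop, and $Q$ itself if it is an ear. We use this observation:

$(*)$ If $G/R$ is factor-critical, $M$ is a perfect matching of $G-R$, and $Q$ is an $M$-handle on $R$, then $(G/R)/Q^\circ$ is factor-critical.

Indeed, switch $M$ along the stem, if there is one, and apply Lemma 10. The original $M$ still perfectly matches the complement of the image of $R$. So $(*)$ can be repeated with a disjoint handle.

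Suppose first that $G$ is factor-critical. Take the seed of Lemma 13, and let $Z=H\cup P\cup Q^\circ$. By Lemma 10 and $(*)$, the graph $G/Z$ is factor-critical. Let $z$ be the number of vertices lost in this contraction, so that $z=|V(H)|+|P|+|Q^\circ|-3$.

Modulo two, the vector $f$ of Lemma 12 is the all-ones vector on $P\cup Q^\circ$, and its sum is odd. Lemmas 3(i) and 4 give
$$2\pi(Z)\le|V(H)|+|P|+|Q^\circ|-1=z+2.$$
Since $2\mu(G/Z)=n-z-1$, we obtain $\pi(G)\le(n+1)/2=\mu(G)+1$.

Now suppose $G$ is not factor-critical, and take a strong end. As $G$ is crown-free, we may assume $F_1$ has an edge. If $F_2$ also has an edge, apply (4)–(7) with $Z=F_1\sqcup F_2$ to get the result. We may therefore assume that $F_2,\dots,F_k$ are single vertices $a_2,\dots,a_k$.

**Case 1: $G'$ is non-bipartite.** Fix $T$ and a required parity. Let $J$ be a minimum join for the image of $T$ in $G'$, and let $J'$ be a minimum one of the opposite parity. Decompose $J\triangle J'$ into cycles, and choose an odd one, $C'$. Switching $J$ along any of these cycles cannot decrease its size, so $|J\triangle C'|\le|J'|$. By Lemma 18,
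$$|J|+|J\triangle C'|\le2\mu(G')+1.$$

Lift these edges to $G$. Then $C'$ becomes a cycle or a path with ends $x_1,x_2\in X$. In the former case, choose any $x_1=x_2\in X$.

Fix a perfect matching $M$ of $B$. Grow a tree in $B-F_1$ from the partner of $F_1$, at each step adding a new neighbour $a_i$ together with its partner. By (F1), this tree reaches all of $X$. Let $P$ be its path from $x_1$ to $x_2$.

The path $P$ has even length and contains the partner of each $a_i$ on it. So exactly one edge $e\in M$ leaves $V(P)$. By (F1) and Lemma 10, $B/(P\cup e)$ is factor-critical. Thus
$$\mu(B/P)\le1+\frac{2k-|P|-2}2=k-\frac{|P|}2.$$

Extend $J$ by at most this many edges of $B$ outside $P$, and then by edges of $P$, to a set $J^*$ whose odd-degree vertices agree with $T$ outside $F_1$. The set $J^{**}=J^*\triangle(C'\cup P)$ has the same odd-degree vertices and the opposite parity. Also
$$|J^*|+|J^{**}|\le2\mu(G')+1+2k.$$

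By (5), both sets can be completed inside $F_1$ to $T$-joins of the required parity, using at most $n_1$ edges in total. By (7), the smaller completion has size at most
$$\mu(G')+k+\frac{n_1+1}2=\mu(G)+1.$$

**Case 2: $G'$ is bipartite.** Let its classes be $U\cup\{x\}$ and $U'$, where $x\notin U$. Suppose $U'\neq\emptyset$. The independent set $U'\cup\{a_2,\dots,a_k\}$ has all its neighbours in $U\cup X$. It is not a crown, so $|U'|\le|U|$. But then $U$ is a crown.

Hence $G'$ is a single vertex, and $\mu(G)=n/2$. Extend a perfect matching of $B$ to a perfect matching $M$ of $G$, and let $e$ be its edge leaving $F_1$. By (F1) and (F2), $G/e$ is factor-critical.

Apply Lemma 14. In case (a), put $Z=H\cup Q^\circ\cup Q'^\circ$. In case (b), put $Z=H\cup P\cup Q^\circ\cup\{x\bar x\}$, with $x$ as in that lemma. In either case, $G/Z$ is factor-critical by Lemma 10 and $(*)$.

Again let $z$ count the vertices lost. Apply Lemmas 3(i) and 4 with $f$ reduced modulo two. The extra edge in (b) costs at most one. We get, respectively,
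$$2\pi(Z)\le|V(H)|+|Q^\circ|+|Q'^\circ|=z+3,$$
$$2\pi(Z)\le|V(H)|+|P|+|Q^\circ|+1=z+3.$$
Thus $\pi(G)\le n/2+1=\mu(G)+1$. ∎

**Proof of Theorem A(3).** For connected non-bipartite $G$, we know that $\pi\ge\max\{\rho,\mu+1\}$. A crown reduction lowers $\pi$, $\rho$ and $\mu$ by the same amount, by Lemma 6, (3) and (7). For crown-free graphs, equality follows from Propositions 8 and 19.

If $G$ has two non-bipartite components, take their union as $Z$ in (4). Then (6) and Lemma 18 give $\pi(G)\le\mu(G)+1$. The last assertion follows from Lemma 2(iii). ∎

## 6. Hardness for odd $q\ge5$

Now $m=q-1=2h$ with $h\ge2$. The inequality $D(G)\le d$ says that for every $x\in\{0,\dots,m-1\}^E$ there is a $y$ in the same box with $[y]=[x]$ and $|y|\le d$. So the problem belongs to $\Pi_2^p$.

We prove hardness through the following problem.

> **Cover.** Given a connected hypergraph on $X$ with edges $S_1,\dots,S_k$, repetitions allowed, is every $\beta\in\mathbb Z_m^X$ with $\beta(X)=k$ of the form $\sum_i\mathbf e_{x_i}$ with $x_i\in S_i$?

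**Lemma 20.** *Cover reduces in polynomial time to the problem of Theorem B.*

*Proof.* Add new vertices $u_1,\dots,u_k$. Let $G$ contain all edges and all loops within each set $S_i\cup\{u_i\}$. We claim that the answer to Cover is yes exactly when $kh$ is full for $G$. By (1), the elements of degree $kh$ are those with $b(V)=0$.

Suppose $kh$ is full. Given $\beta$, extend it by $b(u_i)=-1$, and represent $b$ by $x\ge0$ with $|x|=kh$. Let $g_i$ be the weight of the loop at $u_i$, and $p_i$ the total weight of the other edges there. Then $2g_i+p_i\equiv-1\pmod m$. Hence $p_i$ is odd and $g_i+p_i\ge h$, with equality only if $p_i=1$. These edges use all the available weight. Each $u_i$ therefore selects one vertex of $S_i$, and the selections sum to $\beta$.

Conversely, suppose the answer is yes, and let $b(V)=0$. Let $j_i\in\{0,\dots,m-1\}$ represent $b(u_i)$, and fix $s_i\in S_i$. For any $x_i\in S_i$, the vector
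$$j_i\mathbf e_{u_i}+(m-1-j_i)\mathbf e_{s_i}+\mathbf e_{x_i}$$
is the degree vector of a multiset of $h$ edges of $G$. By Cover, we can choose the $x_i$ so that these vectors sum to $b$. This proves the claim.

It remains to remove the loops. Replace a loop at $v$ by a graph $Y$ consisting of two new triangles meeting at $v$. We show that this increases $D$ by exactly $2(m-1)$.

Identifying one new vertex of each triangle with $v$ restores the loop and leaves two leaves. Lemma 2 gives the lower bound.

For the upper bound, $Y$ is a quotient of a hexagon, so $D(Y)\le3(m-1)$. The class $\lambda$ of the old loop lies in $\Gamma(Y)$ by (1). Write any class of the new graph as $\gamma+\eta$, with $\gamma\in\Gamma(G)$ and $\eta\in\Gamma(Y)$. By moving a multiple of $\lambda$ between the summands, assume that $\eta$ has degree $2(m-1)$.

A shortest representation of $\gamma$ uses the loop $g$ times, for some $g\ge0$. The length of $\eta+g\lambda$ in $Y$ is at most $3(m-1)$ and is congruent to $2(m-1)+g$ modulo $m$. It is therefore at most $2(m-1)+g$. Replacing the $g$ loops by a shortest representation of $\eta+g\lambda$ gives the upper bound. ∎

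**Lemma 21.** *Cover is $\Pi_2^p$-hard.*

*Proof.* The construction is in the spirit of the hardness proof for choosability [ERT].

It is $\Pi_2^p$-complete to decide a sentence $\forall\mathbf u\,\exists\mathbf v\,\Phi$ with $\Phi$ in conjunctive normal form [S]. We may assume that each universal variable occurs once with each sign, and that each existential variable occurs once with one sign and twice with the other. To arrange this, replace the occurrences of each variable by new existential variables linked in a cycle of implications. Include the original variable in that cycle if it is universal.

**A network game.** Fix a root $o\in X$ and drop its coordinate. Cover then asks whether a Minkowski sum is all of $\mathbb Z_m^{X\setminus\{o\}}$. We use two kinds of summands.

- An *arc* $uv$ of capacity $j$ consists of $j$ copies of $\{u,v\}$. Up to translation, it contributes $\{t(\mathbf e_v-\mathbf e_u):0\le t\le j\}$.
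- A clause with $d$ literals has vertices $c_1,\dots,c_d$ and $d(m-1)-1$ copies of $\{o,c_1,\dots,c_d\}$. It contributes every vector on these $d$ coordinates except $(-1,\dots,-1)$.

Each clause vertex will be the end of exactly one directed path of arcs, called a *port*. The network of arcs will be connected.

The sum is the whole group exactly when it contains zero after each summand is translated by an arbitrary element of its own span. This is a game between two players. An adversary chooses an interval of $j+1$ allowed residues on each arc of capacity $j$, and one *bad* value for each port. A solver must then choose allowed flows, conserved at all vertices except $o$ and the clause vertices. In each clause some port must be *satisfied*, meaning that it avoids its bad value. The answer to Cover is yes exactly when the solver always wins.

A path of $s$ arcs of capacity $m-2$ carries a single flow value, for which the adversary can forbid any $s$ residues. Forbidding fewer only helps the solver. Write $[t]$ for a set of $t$ residues chosen by the adversary, and $[2]^*$ for two consecutive residues. Each occurrence of these symbols is chosen separately.

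We can thus require a flow to lie in $[2]$ or $[3]$. An arc of capacity one requires it to lie in $[2]^*$. By joining a vertex to $o$ with a path, we can require its net inflow to avoid $[1]$ or $[2]$. An arc of capacity $m-3$ makes it avoid $[2]^*$. Each gadget below is a chain of three such vertices.

**Existential gadget.** The port $p$ represents the single occurrence, and $p_1,p_2$ represent the two occurrences of opposite sign. Impose
$$p\in[2],\qquad y,z\in[3],\qquad p_1,p_2\in[2]^*,$$
$$p-y\notin[1],\qquad y-z\notin[2],\qquad z-p_1-p_2\notin[2].$$

Every allowed $p$ extends from left to right, since $y$, $z$ and $p_1+p_2$ each have three possible values. Every allowed pair $(p_1,p_2)$ extends from right to left. So the solver can always satisfy $p$, and can alternatively satisfy both $p_1$ and $p_2$.

The adversary can prevent ports of opposite signs from being satisfied together. Take $p,p_1,p_2\in\{0,1\}$, each with bad value $0$, and take $y,z\in\{0,1,h\}$. Let the three forbidden sets be $\{0\}$, $\{0,h\}$ and $\{0,-1\}$. Then $p=1$ forces $y\in\{0,h\}$, then $z=1$, and finally $p_1=p_2=0$.

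**Universal gadget.** The ports $p,p'$ represent the two opposite literals. Impose
$$p,y,p'\in[3],\qquad z\in[2],$$
$$p-y\notin[2],\qquad y-z\notin[2]^*,\qquad z-p'\notin[2].$$

The solver can always satisfy at least one port. Let $z_0,z_1$ be the allowed values of $z$. Each extends in both directions.

- Suppose $z_1-z_0=h$. Since $h\ne\pm1$, every $y$ is compatible with one of $z_0,z_1$. So every allowed $p$ extends to a solution, and $p$ can be satisfied.
- Suppose $z_1-z_0\neq h$. Then all translates of $\{z_0,z_1\}$ are distinct, so at most one value of $p'$ is incompatible with both. At least two values of $p'$ extend, and $p'$ can be satisfied.

The adversary can also force either chosen port to be unsatisfied. Take $p,y,p'\in\{0,1,h\}$, with bad value $1$ at both ports. Let the forbidden sets be $\{0,h\}$, $\{0,1\}$ and $\{0,h\}$. The choice $z\in\{0,h\}$ forces $p'=1$. The choice $z\in\{0,1\}$ forces $y\in\{0,h\}$, and hence $p=1$.

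**Correctness.** Suppose the sentence is true, and fix the adversary's choices. In each universal gadget, satisfy one port and declare its literal true. Extend this to a satisfying assignment of $\Phi$. In each existential gadget, satisfy the ports of the true literal. Every clause now has a satisfied port, so the solver wins.

Suppose the sentence is false. Choose a universal assignment with no satisfying extension. The adversary forces the ports of its false literals to be unsatisfied, and plays as described in the existential gadgets. A win for the solver would then give a satisfying extension, which is impossible. ∎

Lemmas 1, 20 and 21 prove **Theorem B**.
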